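\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\BH}{\mathbb H}\newcommand{\BV}{\mathbb V}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}\newcommand{\CE}{\mathcal E}\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}\newcommand{\CJ}{\mathcal J}\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}\newcommand{\CO}{\mathcal O}\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\FP}{\mathbf P}\newcommand{\FI}{\mathbf I}
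\newcommand{\eps}{\epsilon}\newcommand{\pa}{\partial}\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}\newcommand{\ga}{\gamma}\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}\newcommand{\si}{\sigma}\newcommand{\de}{\delta}
\newcommand{\ta}{\theta}\newcommand{\om}{\omega}\newcommand{\Om}{\Omega}
\newcommand{\lag}{\langle}\newcommand{\rag}{\rangle}
\newcommand{\fd}{\mathfrak d}\newcommand{\fr}{\mathfrak r}
\newcommand{\sm}{\sqrt\mu}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The 3D kinetic Couette flow at arbitrary Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q20, 35B40, 76E05}
\keywords{Boltzmann equation, kinetic Couette flow, diffusive limit, nonlinear stability, ill-prepared data}

\begin{abstract}
We consider the Boltzmann equation in the diffusive scaling in the channel $\T^2\times(-1,1)$, with sliding, diffusely reflecting walls and an external force. Neither the shear nor the force is assumed to be small. For small Knudsen number there is a planar steady solution, and its nonlinear stability under 3D perturbations is decided by the sign of the spectral gap of the linearized Navier--Stokes--Fourier operator. Without force, the kinetic Couette flow is exponentially stable at every Reynolds number, and the Reynolds number may grow like a power of the inverse Knudsen number. The perturbations may be ill prepared. They may also be large, provided that their fluid evolution returns to the shear flow. On the other hand, for every shear rate there is a smooth force for which the steady solution is unstable.
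\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rarefied gas between two sliding plates is a basic example of a system held out of equilibrium by its boundary. When the Mach and Knudsen numbers are small and comparable, the gas should follow the incompressible Navier--Stokes equations. For those equations, Romanov \cite{Rom} proved that plane Couette flow is stable at every Reynolds number. One expects the same of the kinetic flow.

Duan, Liu, Strain and Yang \cite{DLSY} constructed the kinetic Couette flow in this regime and proved that it is stable in three dimensions, uniformly in the Knudsen number. Their theorems have three restrictions:
\begin{itemize}
\item the shear rate and the force are small, so the Reynolds number is small;
\item the initial perturbation is small;
\item the initial perturbation is well prepared: it agrees with a Hilbert expansion around a smooth divergence-free field with zero temperature.
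\end{itemize}
In this paper we remove the third restriction, and we replace the first two by conditions on the limiting fluid problem alone. The spectral condition that replaces the first is sharp apart from the neutral case, and it always holds when there is no force.

\subsection{Problem}
Let $\Om=\T^2\times(-1,1)$ with $\T=\R/2\pi\Z$, and write $x=(\bar x,z)$, $v=(\bar v,v_3)$. As in \cite{DLSY}, we study
\begin{equation}\label{BE}
\CT F:=\pa_tF+\frac1\eps v\cdot\na_xF+\eps\,\Phi(z)\cdot\na_vF=\frac1{\eps^2}Q(F,F),
\end{equation}
where $\eps>0$ is the Knudsen number and $\Phi\in C^1([-1,1];\R^3)$. The collision operator $Q=Q^+-Q^-$ is
\[
Q(F_1,F_2)=\int_{\R^3\times\mathbb S^2_+}|v-v_*|^\ga b_0(\cos\phi)\{F_1(v_*')F_2(v')-F_1(v_*)F_2(v)\}\,d\mathbf n\,dv_* .
\]
Here $v'=v+((v_*-v)\cdot\mathbf n)\mathbf n$, $v_*'=v+v_*-v'$, and $\phi\le\pi/2$ is the angle between $\mathbf n$ and $v_*-v$. We assume $0\le\ga\le1$ and $0\le b_0\le C\cos\phi$, with $b_0$ not almost everywhere zero.

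Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $M_\pm=\mu(v\mp\al\eps e_1)$, where $\al\ge0$ is the shear rate. Denote by $\ga_+=\{z=\pm1,\ \pm v_3>0\}$ and $\ga_-=\{z=\pm1,\ \pm v_3<0\}$ the outgoing and incoming sets. The boundary condition and the normalization of mass are
\begin{equation}\label{BC}
F|_{\ga_-}=\sqrt{2\pi}M_\pm\CJ F,\qquad \CJ F:=\int_{\pm v_3>0}F|_{z=\pm1}|v_3|\,dv,\qquad \int_{\Om\times\R^3}F\,dxdv=|\Om|.
\end{equation}

Fix $w=\lag v\rag^\ell$ with $\ell\ge\ell_0$, where $\ell_0\ge10$ depends only on the collision kernel. By a \emph{solution} we mean a mild solution along characteristics with $\|w(F-\mu)\|_{L^\infty}\le c_0$, for a fixed small $c_0$ independent of $\eps$. Solutions are unique and preserve non-negativity (Lemma \ref{lem-uni}). The Reynolds number is measured by
\[
R:=1+\al+\|\Phi\|_{C^1}.
\]

\subsection{Reformulation}
Put $Q^s(F_1,F_2)=Q(F_1,F_2)+Q(F_2,F_1)$ and $\Ga(f,g)=\mu^{-1/2}Q(\sm f,\sm g)$, and define $\Ga^s$ likewise. Let $Lg=-\Ga^s(\sm,g)=\nu g-Kg$, and let $\FP$ be the orthogonal projection onto $\ker L$. Set
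\[
A_{ij}=\big(v_iv_j-\tfrac13|v|^2\de_{ij}\big)\sm,\quad B_i=\tfrac12v_i(|v|^2-5)\sm,\quad \widetilde A=L^{-1}A,\quad \widetilde B=L^{-1}B.
\]
By isotropy there are $\eta,\kappa>0$ such that
\begin{equation}\label{iso}
\lag A_{ij},\widetilde A_{kl}\rag=\eta\big(\de_{ik}\de_{jl}+\de_{il}\de_{jk}-\tfrac23\de_{ij}\de_{kl}\big),\qquad \lag B_i,\widetilde B_j\rag=\tfrac52\kappa\de_{ij}.
\end{equation}
The fluid shear flow $U(z)$ is defined by $-\eta U''=(\Phi_1,\Phi_2,0)$ and $U(\pm1)=\pm\al e_1$. Its perturbations $y=(u,\ta)$ obey
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&\pa_tu+(U+u)\cdot\na u+u_3U'+\na\pi=\eta\Delta u,\qquad \na\cdot u=0,\\
&\pa_t\big(\ta-\tfrac25\lag\ta\rag_\Om\big)+(U+u)\cdot\na\ta=\kappa\Delta\ta,\qquad (u,\ta)|_{z=\pm1}=0.
\end{aligned}\right.
\end{equation}
Here $\lag\ta\rag_\Om$ is the mean over $\Om$. It appears because the total mass is fixed; compare \cite{BFO}.

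We identify $y=(u,\ta)$ with $\{u\cdot v+\frac12(|v|^2-5)\ta+\lag\ta\rag_\Om\}\sm$. Let $\CH\subset L^2(\Om\times\R^3)$ be the closed space of such $y$ with $\na\cdot u=0$ and $u_3|_{z=\pm1}=0$. The \emph{incompressible part} of $f$ is the element $\Pi f\in\CH$ with
\[
(\Pi f,\Psi)=\int f\mu^{-1/2}\overline\Psi\,dxdv\qquad\text{for all }\Psi\in\CH.
\]
Thus $\Pi(\sm g)$ is the orthogonal projection of $g$ onto $\CH$. For $\Psi=(\psi,\vartheta)\in\CH\cap H^2\cap H^1_0$ define
\begin{align*}
(y,\CS\Psi)&=-\int_\Om\big\{\eta\, u\cdot\Delta\overline\psi+\tfrac52\kappa\,\ta\Delta\overline\vartheta\big\}dx,\\
(\CB(y,y'),\Psi)&=\int_\Om\big\{(u\otimes u'+u'\otimes u):\na\overline\psi+\tfrac52(\ta u'+\ta'u)\cdot\na\overline\vartheta\big\}dx.
\end{align*}
With $Y=(U,0)$, system \eqref{NSF} reads $\pa_ty+\CS y=\CB(Y+\frac12y,y)$, and we solve it in Duhamel form. The linearized operator $\CL=\CS-\CB(Y,\cdot)$ is sectorial and has compact resolvent. Put
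\[
\si_*:=\min\{\re\la:\la\in\operatorname{spec}\CL\}.
\]
For every $\si<\si_*$ there is $\Lambda\ge1$ such that
\begin{equation}\label{H}
\|e^{-t\CL}\|_{\CH\to\CH}\le\Lambda e^{-\si t},\qquad t\ge0.
\end{equation}

\subsection{Main results}
Write $f=\sum_{k\in\Z^2}f_ke^{ik\cdot\bar x}$, and let $\|\cdot\|_2$ and $\|\cdot\|_\infty$ be the norms in $(z,v)$. We use the norms $\|y\|_\BH=\sum_k\|y_k\|_2$ and
\[
\|f\|_\eps:=\sum_{k\in\Z^2}\inf\big\{\|wG\|_\infty+\|g\|_2+\eps^{3/4}\|wg\|_\infty:\ f_k=G+\sm g\big\}.
\]
Uniformly in $\eps$,
\begin{equation}\label{norms}
\|f\|_{L^2}+\|\Pi f\|_\BH+\eps^{3/4}\|wf\|_{L^\infty}\lesssim\|f\|_\eps\le\sum_k\|wf_k\|_\infty .
\end{equation}
An initial datum is \emph{admissible} if it is non-negative and has mass $|\Om|$. The constants $c,C>0$ depend only on the collision kernel and on $\ell$.

\begin{theorem}[The steady solution]\label{th1}
Let $\al$ and $\Phi$ be arbitrary and $0<\eps\le cR^{-36}$. Then \eqref{BE}--\eqref{BC} has a steady solution $F_s(z,v)\ge0$ with
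\[
\|F_s-\mu(v-\eps U)\|_\eps\le CR^2\eps^{3/2}.
\]
It is the only steady solution independent of $\bar x$ for which this norm is at most $c\eps R^{-8}$.
\end{theorem}

\begin{theorem}[Stability criterion]\label{th2}
Let $\al$ and $\Phi$ be arbitrary.
\begin{itemize}
\item[(i)] Suppose $\si_*>0$. Let \eqref{H} hold, let $0<\la<\si$, and put $\de=c(\si-\la)R^{-8}\Lambda^{-1}$. If $\eps\le(\de/R)^4$ and $F_0$ is admissible with $\|F_0-F_s\|_\eps\le c\eps\de R^{-4}\Lambda^{-1}$, then the solution is global and non-negative, and
\[
\|F(t)-F_s\|_\eps\le CR^4\Lambda e^{-\la t}\|F_0-F_s\|_\eps .
\]
\item[(ii)] Suppose $\la>\si_*>0$. For all small $\eps$ there are admissible data arbitrarily close to $F_s$ for which $e^{\la t}\|F(t)-F_s\|_\eps$ is unbounded.
\item[(iii)] Suppose $\si_*<0$. There is $\de_1>0$ such that, for all small $\eps$, there are admissible data arbitrarily close to $F_s$ for which $\|\Pi(F(T)-F_s)\|_{L^2}\ge\de_1\eps$ at some time $T$.
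\end{itemize}
\end{theorem}

\begin{theorem}[Large perturbations]\label{th3}
Let $\al$ and $\Phi$ be arbitrary, and let $y$ be a real solution of \eqref{NSF}, continuous in $\BH$ on $[0,T]$. The value $T=\infty$ is allowed if $\si_*>0$ and $\|y(t)\|_\BH\to0$; in that case fix $\la\in(0,\si_*)$. For every $N_0>0$ there are $\eps_1,\de_1,C_1>0$ with the following property. Let $\eps\le\eps_1$, and let $F_0$ be admissible with
\[
\|F_0-F_s\|_\eps\le N_0\eps,\qquad \de_0:=\|\eps^{-1}\Pi(F_0-F_s)-y(0)\|_\BH\le\de_1 .
\]
Then the solution exists on $[0,T]$, is non-negative, and
\begin{equation}\label{rate}
\big\|\eps^{-1}(F-F_s)-\sm\,y\big\|_{L^2((0,T)\times\Om\times\R^3)}\le C_1(\eps^{1/4}+\de_0).
\end{equation}
If $T=\infty$, then also $\|F(t)-F_s\|_\eps\le C_1\eps e^{-\la t}$.
\end{theorem}

\begin{theorem}[Couette flow at every Reynolds number]\label{th4}
There is $\la_0>0$, independent of $\al$ and $\eps$, for which the following hold.
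\begin{itemize}
\item[(i)] Let $\Phi=0$, $\al\ge0$ and $\eps\le c(1+\al)^{-48}$. If $F_0$ is admissible and $\|F_0-F_s\|_\eps\le c\eps(1+\al)^{-18}$, then the solution is global and
\[
\|F(t)-F_s\|_\eps\le C(1+\al)^7e^{-\la_0t}\|F_0-F_s\|_\eps .
\]
\item[(ii)] Let $\Phi=0$ and $\al\ge0$. Theorem \ref{th3} applies with $T=\infty$ to every real $y(0)=(u_0,\ta_0)\in\BH$ with $u_0\in H^2\cap H^1_0$ and $\|u_0\|_{H^2}\le c$. This bound on $u_0$ does not depend on $\al$.
\item[(iii)] For every $\al\ge0$ there is a smooth force $\Phi$ with $\si_*<0$.
\end{itemize}
\end{theorem}

\begin{remark}
If $\al+\|\Phi\|_{L^2}$ is small, then so is $\|U'\|_{L^\infty}$, and the energy method gives $\si_*>0$. The data of \cite[Theorem 1.2]{DLSY} make $\eps^{-1}\sum_k\|w(F_0-F_s)_k\|_\infty$ small, so by \eqref{norms} they are covered by Theorem \ref{th2}(i). Our data may also contain sound waves, non-Maxwellian parts and polynomial tails, all of the same order $\eps$ as the flow itself, and they need no regularity in $z$. We assume $\Phi\in C^1$, whereas the statements in \cite{DLSY} ask for $\Phi\in C^0$ (the proof there differentiates $\Phi_3$). We do not recover the separate bounds given there for the components of the Hilbert remainder.
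\end{remark}

\begin{remark}
Theorem \ref{th4}(iii) shows that stability fails for some forces, so the condition on $\si_*$ cannot be dropped. We do not treat the neutral case $\si_*=0$, or the case of a fixed Mach number $\al\eps$ as $\eps\to0$. The powers of $R$ and $\eps$ in our statements are not claimed to be optimal.
\end{remark}

\subsection{Literature review}
At fixed Knudsen number and small shear, the kinetic Couette flow was constructed and shown to be stable by Duan, Liu and Yang \cite{DLY}. Chang and Zhong \cite{CZ} have recently treated 3D perturbations, non-isothermal walls and soft potentials, again for small shear.

For small Knudsen number, Esposito, Lebowitz and Marra \cite{ELM} constructed planar steady solutions for hard spheres with a constant tangential force, even at small fixed Mach number. So the novelty of the present paper lies in Theorems \ref{th2}--\ref{th4} rather than in Theorem \ref{th1}. Small steady flows in general domains are studied in \cite{EGKM}, and the B\'enard problem near the onset of convection in \cite{AEMN}. Theofilis \cite{The} found numerically that the kinetic eigenvalues of shear flows approach the Orr--Sommerfeld ones. Theorem \ref{th2} is a rigorous nonlinear counterpart of this observation for the leading eigenvalue.

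Without boundaries, Gallagher and Tristani \cite{GT} proved that Boltzmann solutions live as long as the limiting fluid solution. The damping of sound by a wall is due to Desjardins, Grenier, Lions and Masmoudi \cite{DGLM}. Jiang and Masmoudi \cite{JM} established it for renormalized solutions of the Boltzmann equation with Maxwell reflection. On the fluid side we use the theorems of Romanov \cite{Rom} and of Chen, Wei and Zhang \cite{CWZ}, only for Theorem \ref{th4}. They are stated in Section \ref{app-fl}.

\subsection{Strategies of the proof}
For large $R$ the energy production by the shear cannot be absorbed by the dissipation. We therefore use kinetic estimates only on short intervals, of length $\tau\sim R^{-4}$, and leave the long-time behavior to the fluid semigroup.
\begin{itemize}
\item From \cite{DLSY} we take the Wiener algebra in $\bar x$ (see also \cite{DLSS}) and the form of Caflisch's decomposition \cite{Caf} in which the polynomial part has zero inflow. The passage from $L^2$ to $L^\infty$ is Guo's \cite{Guo}. As in \cite{CZ}, we close it on the wall flux, without stochastic cycles.
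\item Extending the solution by specular reflection, we show that its macroscopic part lies in $H^1+\eps L^2$. This is a relative of the averaging lemma \cite{GLPS}. It controls the nonlinearity with no assumption on $\pa_tF$.
\item For each frequency, the pressure solves a one-dimensional Helmholtz equation whose Dirichlet and Neumann data are both small. Hence sound waves are $O(\eps^{1/4})$ in $L^2_t$.
\item A corrected test function, in the spirit of \cite{MS}, shows that the incompressible part of the difference of two solutions solves the fluid equation up to a \emph{relative} error $O(\eps^{1/4})$. Stability and instability then follow from one discrete recursion.
\end{itemize}

\subsection{Notations}
We write $a\lesssim b$ for $a\le Cb$. The symbols $|\cdot|_p$ and $\lag\cdot,\cdot\rag$ refer to $L^p_v$ and $L^2_v$, and $|g|_\nu=|\nu^{1/2}g|_2$. We put $\nu_0=\inf\nu>0$. On the walls, $P_\ga g=\sqrt{2\pi\mu}\,\CJ(\sm g)$ is regarded as a function of all $v\in\R^3$, and $|g|_\ga^2=\sum_\pm\int_{\R^3}|g(\pm1,v)|^2|v_3|dv$. Sup norms of solutions include their traces.

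On the $k$-th mode, $\na=(ik,\pa_z)$, also in $\CT$ and in Sobolev norms. All constants are uniform in $k$. We set $\|y\|_{\BV'}=\sum_k\|\CS^{-1/2}y_k\|_2$ and, on an interval $[0,\tau]$,
\[
\|y\|_Z=\sup_t\|y\|_{\BV'}+\|y\|_{L^2_t\BH},\qquad \CD_ay(t)=\int_0^te^{-(t-s)\CS}\CB(a,y)(s)\,ds .
\]

\subsection{Organization of the paper}
Section \ref{sec-loc} contains the kinetic estimates. Theorem \ref{th1} is proved in Section \ref{sec-st}, and Theorems \ref{th2}--\ref{th4} in Section \ref{sec-us}. Appendix \ref{app} collects the facts about the fluid, collision and transport operators.

\section{Short-time problem}\label{sec-loc}

Throughout this section $\eps\le\tau\le1$ and $\eps R\le c$.

\subsection{Decomposition}
Let $\rho_2'=\Phi_3$ with $\int_{-1}^1\rho_2\,dz=0$, and put
\[
f_1=U\cdot v\sm,\qquad f_2=\big\{\rho_2+\tfrac12(U\cdot v)^2-\tfrac12|U|^2\big\}\sm-\sum_{j=1,2}U_j'\widetilde A_{j3},
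\]
\[
f_a=f_1+\eps f_2,\qquad F_a=\mu+\eps\sm f_a .
\]
The function $F_a$ has mass $|\Om|$ and zero flux $\int v_3F_a\,dv$. By \eqref{gam} we have $Lf_2=\Ga(f_1,f_1)-v_3\pa_zf_1$. Hence
\[
Q(F_a,F_a)-\eps^2\CT F_a=\eps^2\sm\,h_a+\eps q_a,
\]
where
\[
h_a=\eps\{\Ga^s(f_1,f_2)+\eps\Ga(f_2,f_2)-v_3\pa_zf_2+\Phi\cdot v\sm\},\qquad q_a=-\eps^3\Phi\cdot\na_v(\sm f_a).
\]
The equations for $U$ and $\rho_2$, together with \eqref{iso} and parity, give $\FP h_a=0$. On $\ga_-$ put $r_a=\eps^{-1}\mu^{-1/2}(\sqrt{2\pi}M_\pm\CJ F_a-F_a)$. Lemma \ref{lem-col} and Taylor's formula give
\begin{equation}\label{res}
\begin{gathered}
\|wf_a\|_\infty\lesssim R,\quad \|wh_a\|_\infty\lesssim\eps R^3,\quad \|wq_a\|_\infty\lesssim\eps^3R^2,\quad \|wr_a\|_\infty\lesssim\eps R^2,\\
\|w(F_a-\mu(v-\eps U))\|_\infty\lesssim\eps^2R^2 .
\end{gathered}
\end{equation}

Let $\CK G=Q^s(\mu,G)+\nu G$ and $\CA G=\mathbf 1_{|v|\le M}\mu^{-1/2}\CK G$, with $M$ from Lemma \ref{lem-col}. Then $F=F_a+\eps f$, with $f=G+\sm g$, solves the boundary value problem if
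\begin{align}
\eps^2\CT G+\nu G&=\mathbf 1_{|v|>M}\CK G+q,& G|_{\ga_-}&=0,\label{eqG}\\
\eps^2\CT g+Lg&=\CA G+\eps h,& g|_{\ga_-}&=P_\ga g+\sqrt{2\pi\mu}\,\CJ G+r,\label{eqg}
\end{align}
where
\begin{equation}\label{src}
\begin{aligned}
q&=\eps Q^s(\sm(f_a+g),G)+\eps Q(G,G)+\tfrac12\eps^3\Phi\cdot v\sm g+q_a,\\
h&=\Ga^s(f_a,g)+\Ga(g,g)+h_a,\\
r&=\sqrt{2\pi}\mu^{-1/2}(M_\pm-\mu)\CJ(G+\sm g)+r_a .
\end{aligned}
\end{equation}
These sources satisfy, on each wall in the case of $r$,
\begin{equation}\label{orth}
\FP h=0,\qquad \int_{\pm v_3<0}r\sm|v_3|\,dv=0 .
\end{equation}

We first fix a mode $k$ and regard $q,h,r$ as given functions satisfying \eqref{orth}. Put
\[
m_1=e^{-\nu_0t/4\eps^2}+\eps^2,\qquad m_2=\eps^{-3/4}e^{-\nu_0t/4\eps^2}+\eps^{-1/2},\qquad [f]_i=\sup_{0\le t\le\tau}\frac{\|wf(t)\|_\infty}{m_i(t)},
\]
\begin{align*}
\CI={}&\|wG(0)\|_\infty+\|g(0)\|_2+\eps^{3/4}\|wg(0)\|_\infty+[q/\nu]_1+\eps[h/\nu]_2+[r]_2\\
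&+\|\nu^{-1/2}h\|_{L^2_{t,z,v}}+\eps^{-1/2}\|wr\|_{L^2_tL^\infty}.
\end{align*}

\begin{proposition}\label{pr-lin}
If $\CI<\infty$, the linear problem \eqref{eqG}--\eqref{eqg} has a unique solution on $[0,\tau]$ with $[G]_1+[g]_2<\infty$, and
\begin{equation}\label{lin1}
[G]_1+[g]_2+\sup_t\|g\|_2+\eps^{-1}\|(\FI-\FP)g\|_{L^2_{t,z}L^2_\nu}+\eps^{-1/2}\big\||(\FI-P_\ga)g|_\ga\big\|_{L^2_t}\lesssim\CI .
\end{equation}
There is a function $g^\flat$ with values in $\ker L$ such that
\begin{equation}\label{lin2}
\|g^\flat\|_{L^2_tH^1_zL^2_v}+\eps^{-1}\|g-g^\flat\|_{L^2_{t,z}L^2_\nu}+\tau^{-1/8}\|g\|_{L^4_{t,z}L^2_\nu}\lesssim\CI .
\end{equation}
If $k\ne0$, or if $G+\sm g$ has zero mass at all times, then
\begin{equation}\label{lin3}
\|g-\Pi(G+\sm g)\|_{L^2_{t,z,v}}\lesssim\eps^{1/4}\CI .
\end{equation}
\end{proposition}

The proof occupies the next four subsections. By linearity we may take $\CI=1$.

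\subsection{$L^\infty$ estimates}
By \eqref{small} and \eqref{duh}, the map that sends $G$ to the solution of the damped transport equation with the right side of \eqref{eqG} has Lipschitz constant $\frac12$ for $[\cdot]_1$. So $G$ exists, and $[G]_1+[\CA G]_1\lesssim1$. The existence and uniqueness of $g$ are part of Lemma \ref{lem-uni}. Put
\[
n=[g]_2,\qquad a=\sup_{t,z}\frac{|g|_1}{m_2},\qquad j=\sup_{t,\pm}\frac{\CJ|g|}{m_2},\qquad E=\sup_t\|g\|_2 .
\]
We use the backward characteristic $(Z(s),V(s))$ and the times $s_*\le s_b$ of Section \ref{app-key}. Since $m_1\le m_2$, formula \eqref{duh} gives
\begin{equation}\label{ptw}
\frac{w|g|}{m_2}\le C+Cje^{-\nu_0s_b/2}+\int_0^{s_*}e^{-\nu_0s/2}\,\frac{w|Kg|}{m_2}\big(t-\eps^2s,Z(s),V(s)\big)\,ds .
\end{equation}
By \eqref{K} and interpolation, $w|Kg|\le\varsigma|wg|_\infty+C_\varsigma|g|_1$ for every $\varsigma>0$. Hence $n\lesssim1+j+a$.

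Multiply the integral in \eqref{ptw} by $\lag v\rag w^{-1}$ and integrate in $v$, at fixed $(t,z)$. For $\rho$ large, the region where $|v|>\rho$ or $s\notin[1/\rho,\rho]$ contributes at most $\varsigma n$. In the rest we use $w|Kg|\le C_\rho|g|_2$. There $Z''=\eps^4\Phi_3(Z)$, so that
\[
\pa Z(s)/\pa v_3=-\eps s\,(1+O(\eps^4R\rho^2)).
\]
We change the variable $v_3$ to $Z(s)$ and use the Cauchy--Schwarz inequality and $m_2\ge\eps^{-1/2}$. This bounds the rest by $C_\varsigma E$. Therefore
\[
a\le C(1+j)+\varsigma n+C_\varsigma E,\qquad j\le C+Cj\sup_\pm\int_{\pm v_3>0}e^{-\nu_0s_b/2}w^{-1}|v_3|\,dv+\varsigma n+C_\varsigma E .
\]
A particle arriving at a wall with $1/\rho\le|v_3|\le\rho$ has $s_b\ge c/(\eps\rho)$, because $|V_3(s)-v_3|\le\eps^2s$. So the last integral tends to zero with $\eps$. Fixing $\varsigma$ small and then taking $\eps$ small, we obtain
\begin{equation}\label{Linf}
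[g]_2\lesssim1+E .
\end{equation}

\subsection{$L^2$ estimates}
Let $r_G=\sqrt{2\pi\mu}\,\CJ G$. On $\ga_+$ the functions $P_\ga g$ and $(\FI-P_\ga)g$ are orthogonal for the measure $|v_3|dv$. On $\ga_-$ the same holds for $P_\ga g+r_G$ and $r$, by \eqref{orth}. Green's formula and the coercivity of $L$ give
\begin{multline*}
\frac d{dt}\|g\|_2^2+\frac c{\eps^2}\|(\FI-\FP)g\|^2_{L^2_zL^2_\nu}+\frac1\eps|(\FI-P_\ga)g|_\ga^2\\
\lesssim\|\nu^{-1/2}h\|_2^2+\frac{\|wr\|_\infty^2}\eps+\frac{m_1}{\eps^2}\|g\|_2+\frac{m_1m_2}\eps(1+[g]_2).
\end{multline*}
The last term accounts for $r_G$. We have $\int_0^\tau m_1dt\lesssim\eps^2$ and $m_2\le2\eps^{-3/4}$. Integrating in time and using \eqref{Linf}, we get \eqref{lin1}.

\subsection{Macroscopic estimates}
Extend $g$ by zero outside $[0,\tau]$. Let $\hat g(\om,z,v)$ be its Fourier transform in time, and put $\beta=\eps\om$. Then
\begin{equation}\label{FT}
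(i\beta+ik\cdot\bar v+v_3\pa_z)\hat g=\hat H+\eps\hat S,
\end{equation}
where, with Dirac masses in time,
\[
H=h-\eps^{-1}Lg,\qquad S=\eps^{-2}\CA G-\eps\Phi\cdot\na_vg+g(0)\de_{t=0}-g(\tau)\de_{t=\tau}.
\]
Note that $\FP H=0$. Let $\FP_3$ be the orthogonal projection onto the products of $\sm$ with polynomials of degree at most three, and put
\[
\fd(\om)=\|\FP_3\hat H\|_2+\eps^{-1}\|(\FI-\FP)\hat g\|_2+\eps^{-1/2}|(\FI-P_\ga)\hat g|_\ga .
\]
By \eqref{lin1},
\begin{equation}\label{dS}
\|\fd\|_{L^2_\om}\lesssim1,\qquad \sup_\om\|\FP_3\hat S\|_2\lesssim1 .
\end{equation}

The specular extension of $\hat g$ has period $4$ in $z$. Its Fourier coefficients are
\[
g_\xi(\om,v)=\int_{-1}^1\big\{e^{-i\xi(z+1)}\hat g(\om,z,v)+e^{i\xi(z+1)}\hat g(\om,z,\bar v,-v_3)\big\}dz,\qquad \xi\in\tfrac\pi2\Z .
\]
With $\zeta=(k,\xi)$, an integration by parts in \eqref{FT} gives
\begin{equation}\label{FS}
i(\beta+\zeta\cdot v)g_\xi=H_\xi+\eps S_\xi+b_\xi .
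\end{equation}
The wall term $b_\xi$ is a signed sum of the two functions $v_3\{\hat g(\pm1,v)-\hat g(\pm1,\bar v,-v_3)\}$. In them $P_\ga\hat g$ cancels, so $|\FP_3b_\xi|_2\lesssim\eps^{1/2}\fd$.

Let $\varrho=|\beta|+|\zeta|$. A product of nonzero polynomials is nonzero. By compactness, $|(\beta+\zeta\cdot v)\varphi|_2\gtrsim\varrho|\varphi|_2$ for all $\varphi\in\ker L$. Applying $\FP_3$ to \eqref{FS} we find
\[
\varrho|\FP g_\xi|_2\lesssim\varrho|(\FI-\FP)g_\xi|_2+|\FP_3H_\xi|_2+\eps|\FP_3S_\xi|_2+\eps^{1/2}\fd .
\]
Divide by $1+\eps\varrho$. Since $\int(1+\eps^2|\om|)^{-2}d\om\lesssim\eps^{-2}$ and $\sum_\xi(1+\eps|\xi|)^{-2}\lesssim\eps^{-1}$, \eqref{dS} yields
\begin{equation}\label{ell}
\big\|\min(\varrho,\eps^{-1})\,\FP g_\xi\big\|_{L^2_\om\ell^2_\xi L^2_v}\lesssim1 .
\end{equation}

Let $g^\flat$ be the part of the series of $\FP g$ with $|\zeta|\le1/\eps$. The first two bounds in \eqref{lin2} follow from \eqref{lin1} and \eqref{ell}. By the Gagliardo--Nirenberg inequality in $z$,
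\[
\|g^\flat\|^4_{L^4_{t,z}L^2_\nu}\lesssim\int_0^\tau\|g^\flat\|_2^3\|g^\flat\|_{H^1_zL^2_v}dt\lesssim\tau^{1/2}.
\]
By Bernstein's inequality and \eqref{lin1}, $\sup_{t,z}|g-g^\flat|_\nu\lesssim\eps^{-3/4}$. Hence $\|g-g^\flat\|^4_{L^4_{t,z}L^2_\nu}\lesssim\eps^2\eps^{-3/2}\le\tau^{1/2}$. This proves \eqref{lin2}.

\subsection{Acoustic estimates}
Write $\FP\hat g=\{\rho+u\cdot v+\frac12(|v|^2-3)\ta\}\sm$ and $p=\rho+\ta$. For $\zeta\ne0$ put $u^\parallel_\xi=\zeta\cdot u_\xi/|\zeta|$. In terms of the specular series, $\CH$ is the set where $p_\xi=u_\xi^\parallel=0$ for all $\zeta\ne0$ and the mass vanishes. The mass of $\sm g$ (for $k=0$) and $\Pi G$ are both $O(m_1)$, which is $O(\eps)$ in $L^2_t$. So \eqref{lin3} follows once we bound $p_\xi$ and $u^\parallel_\xi$, $\zeta\neq0$, by $C\eps^{1/4}$ in $L^2_\om\ell^2_\xi$.

\medskip
\noindent\emph{Step 1. Non-resonant frequencies.}
Testing \eqref{FS} with $\frac13|v|^2\sm$ and with $|\zeta|^{-1}\zeta\cdot v\sm$ gives
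\[
\big|\beta p_\xi+\tfrac53|\zeta|u^\parallel_\xi\big|+\big|\beta u^\parallel_\xi+|\zeta|p_\xi\big|\lesssim e_\xi:=|\zeta|\,|(\FI-\FP)g_\xi|_2+\eps|\FP_3S_\xi|_2+\eps^{1/2}\fd .
\]
As $|\zeta|\ge1$, \eqref{dS} gives $\|e_\xi/\varrho\|_{L^2_\om\ell^2_\xi}\lesssim\eps^{1/2}$. The two relations show that $|u^\parallel_\xi|\lesssim|p_\xi|+e_\xi/\varrho$ always, and that $|p_\xi|\lesssim e_\xi/\varrho$ if $|\beta|\le|\zeta|$. The range $|\beta|>\eps^{-1/4}$ is covered by \eqref{ell}. It remains to prove
\begin{equation}\label{goal}
\|p\|_{L^2(\CO;L^2_z)}\lesssim\eps^{1/4},\qquad \CO=\{\om:\max(1,|k|)\le|\beta|\le\eps^{-1/4}\}.
\end{equation}

\medskip
\noindent\emph{Step 2. Moment equations.}
Fix $\om\in\CO$ and put $e=\eps(|\beta|\fd+1)$. The function $\varphi=(\frac15|v|^2-k\cdot\bar v/\beta)\sm$ is a bounded element of $\ker L$. With all errors measured in $L^2_z$, define
\begin{align*}
\mathsf p&=\lag\hat g,v_3^2\sm\rag=p+O(\eps\fd),& \mathsf w&=\lag\hat g,v_3\varphi\rag=u_3+O(\eps\fd),\\
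\mathsf t&=\lag\hat g,v_3B_3\rag=\tfrac52\ta+O(\eps\fd),& \mathsf q&=\lag\hat g,B_3\rag=O(\eps\fd).
\end{align*}
Let $\mathsf s=\mathsf t-\mathsf p$ and $\varsigma^2=\frac35\beta^2-|k|^2\in\R$. We test \eqref{FT} with $v_3\sm$, $\varphi$, $\frac12(|v|^2-5)\sm$ and $B_3$, in this order, and obtain
\begin{equation}\label{ode}
\begin{aligned}
\mathsf p'+i\beta\mathsf w&=O(e),& i\beta\mathsf w'-\varsigma^2\mathsf p&=O(|\beta|e),\\
i\beta\mathsf s+\mathsf q'&=O(e),& \mathsf t'&=O(\fd+\eps).
\end{aligned}
\end{equation}
Both $v_3\varphi$ and $v_3B_3$ are orthogonal to $\sm$. So $P_\ga\hat g$ does not contribute to the traces of $\mathsf w$ and $\mathsf t$, and
\begin{equation}\label{tr}
|\mathsf w(\pm1)|+|\mathsf t(\pm1)|\lesssim\eps^{1/2}\fd .
\end{equation}
We also record that $\|e\|_{L^2(\CO)}\lesssim\eps^{3/8}$ and $\|e/\beta\|_{L^2(\CO)}\lesssim\eps^{1/2}$.

\medskip
\noindent\emph{Step 3. The pressure at the walls.}
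By \eqref{ode}, $\|\mathsf s'\|_{L^2_z}\lesssim\fd+e+|\beta|\|\FP\hat g\|_2$. This is $O(1)$ in $L^2(\CO)$, by \eqref{ell}. Take $\chi\in C_c^\infty(-1,1)$ with integral one, supported within $\eps^{1/2}$ of one wall, with $\|\chi\|_{L^2}\lesssim\eps^{-1/4}$ and $\|\chi'\|_{L^2}\lesssim\eps^{-3/4}$. At that wall the third equation of \eqref{ode} gives
\[
|\mathsf s(\pm1)|\lesssim\eps^{1/4}\|\mathsf s'\|_{L^2_z}+\Big|\int\mathsf s\chi\,dz\Big|\lesssim\eps^{1/4}\|\mathsf s'\|_{L^2_z}+\eps^{1/4}\fd+\eps^{-1/4}e/|\beta| .
\]
Together with \eqref{tr}, this shows $\|\mathsf p(\pm1)\|_{L^2(\CO)}\lesssim\eps^{1/4}$.

\medskip
\noindent\emph{Step 4. The Helmholtz equation.}
Extend $\mathsf p$ and $\mathsf w$ by zero to $z\in\R$. By \eqref{ode} and \eqref{tr}, $\mathsf p''+\varsigma^2\mathsf p=\mathsf m_1'+\mathsf m_2$. Here $\mathsf m_1$ and $\mathsf m_2$ are measures on $[-1,1]$, with total variations $O(e+\sum_\pm|\mathsf p(\pm1)|)$ and $O(|\beta|(e+\eps^{1/2}\fd))$.

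Take the fundamental solution $\sin(\varsigma|z|)/2\varsigma$ if $\varsigma^2\ge-1$, and $-e^{-|\varsigma||z|}/2|\varsigma|$ otherwise. On $[-2,2]$ it is $O(\lag\varsigma\rag^{-1})$ and its derivative is $O(1)$. Since $\mathsf p$ has compact support,
\[
\|\mathsf p\|_{L^\infty_z}\lesssim\sum_\pm|\mathsf p(\pm1)|+e+(\eps\beta^2+\eps^{1/2}|\beta|)\fd+\eps|\beta|\lag\varsigma\rag^{-1}.
\]
The first three terms are $O(\eps^{1/4})$ in $L^2(\CO)$. For the last, $|\varsigma^2|\ge(\sqrt{3/5}\,|\beta|-|k|)^2$ gives $\int\lag\varsigma\rag^{-2}d\om\lesssim\eps^{-1}$, so it is $O(\eps^{1/4})$ too. This proves \eqref{goal} and completes the proof of Proposition \ref{pr-lin}. \qed

\subsection{The nonlinear problem}

\begin{proposition}\label{pr-non}
There is $c_*>0$ with the following property. Let $N\ge R$, $\tau=c_*N^{-4}$ and $\eps\le\tau$. If $f(0)$ has zero mass and $\|f(0)\|_\eps\le N$, then the solution $F=F_a+\eps f$ exists on $[0,\tau]$.

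Let $f'$ be either a second such solution, with $\fr=0$, or the zero function, with $\fr=\eps^{1/2}R^2$. Put $d=f-f'$ and $D=\|d(0)\|_\eps+\fr$. Then, with constants independent of $N$ and $c_*$,
\begin{gather}
\sup_t\|d(t)\|_\eps\lesssim D,\qquad \|d-\sm\,\Pi d\|_{L^2((0,\tau)\times\Om\times\R^3)}\lesssim\eps^{1/4}D,\label{n1}\\
\|d(\tau)\|_\eps\lesssim\tau^{-1/2}\big(\|\Pi d\|_{L^2_t\BH}+\eps^{1/4}D\big)+\fr,\label{n2}\\
\Pi d=e^{-t\CS}\Pi d(0)+\CD_a\Pi d+\CE,\qquad a=Y+\tfrac12\Pi(f+f'),\qquad \|\CE\|_Z\lesssim\eps^{1/4}ND .\label{n3}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1. Existence.} For a pair $(G,g)$ let
\[
X=\sum_k\big\{[G_k]_1+[g_k]_2+\tau^{-1/8}\|g_k\|_{L^4_{t,z}L^2_\nu}\big\}.
\]
We have $m_1\le m_2\le2\eps^{-3/4}$, $m_2\le\eps^{-5/2}m_1$ and $\|m_2\|_{L^2_t}\lesssim(\tau/\eps)^{1/2}$. Products become convolutions in $k$. So \eqref{res} and \eqref{bil} give, for the sources \eqref{src},
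\begin{align*}
\sum_k\big\{[q_k/\nu]_1+\eps[h_k/\nu]_2+[r_k]_2\big\}&\lesssim\eps^{1/4}(R+X)X+\eps R^2,\\
\sum_k\|\nu^{-1/2}h_k\|_{L^2_{t,z,v}}&\lesssim\tau^{1/4}(R+X)X+\eps R^3,\\
\sum_k\eps^{-1/2}\|wr_k\|_{L^2_tL^\infty}&\lesssim\tau^{1/2}RX+\eps^{1/2}R^2 .
\end{align*}
The total is at most $C\tau^{1/4}(R+X)X+C\eps^{1/2}R^2$. The same bilinear bounds hold for differences, without the last term.

Decompose $f(0)$ almost optimally for $\|\cdot\|_\eps$. By Proposition \ref{pr-lin}, solving the linear problem with the sources \eqref{src} is a contraction on a ball $X\le CN$ when $c_*$ is small. The fixed point satisfies $\|w(F-\mu)\|_{L^\infty}\lesssim\eps R+\eps^{1/4}N\lesssim c_*^{1/4}$. Hence it is the unique solution, and it conserves mass.

\medskip
\noindent\emph{Step 2. Proof of \eqref{n1} and \eqref{n2}.}
Decompose $f'(0)$ and $d(0)$ almost optimally, and use the sum for $f(0)$. From now on $(G,g)$ denotes the decomposition of $d$. It solves \eqref{eqG}--\eqref{eqg}, with the differences of the sources if $f'$ is a solution. By Step 1, the numbers $\CI_k$ of Proposition \ref{pr-lin} satisfy $\sum_k\CI_k\lesssim D$. Then \eqref{lin1} and \eqref{lin3} give \eqref{n1}. They also give
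\[
\Big\|\sum_k\big(\|wG_k\|_\infty+\|g_k\|_2+\eps^{3/4}\|wg_k\|_\infty\big)\Big\|_{L^2_t}\lesssim\|\Pi d\|_{L^2_t\BH}+\eps^{1/4}D .
\]
So at some time $s\in[0,\tau]$ the norm $\|d(s)\|_\eps$ is at most $C\tau^{-1/2}$ times the right side. At that time $f$ and $f'$ have size $O(N)$. After decreasing $c_*$, the first bound in \eqref{n1} can be applied from time $s$. This gives \eqref{n2}.

\medskip
\noindent\emph{Step 3. Proof of \eqref{n3}.}
Fix $k$ and $t_1\le\tau$, and drop the index $k$. Time integrals are over $(0,t_1)$. Let $\Psi=(\psi,\vartheta)$ take values in the domain of $\CS$, with
\begin{equation}\label{W}
\sup_t\|\Psi\|_{H^1}+\|\Psi\|_{L^2_tH^2}+\|\pa_t\Psi\|_{L^2_tL^2}\le1 .
\end{equation}
Test the equation for $d=G+\sm g$ with the collision invariant $\mu^{-1/2}\Psi$. On the walls this function does not depend on $v$, and $d$ has zero flux, so there is no wall term. The force contributes $O(\eps R\,\CI_k)$. The transport of $G$ contributes $O(\eps^{-1}\|m_1\|_{L^1}\CI_k)=O(\eps\CI_k)$. Hence
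\begin{equation}\label{c1}
(\Pi d,\Psi)\Big|_0^{t_1}=\int(\Pi d,\pa_t\Psi)\,dt+\frac1\eps\int(g,v\cdot\na\Psi)\,dt+O(\eps R\,\CI_k).
\end{equation}
If $f'=0$, the terms $q_a$ here and $h_a$ below add $O(\eps R^3)=O(\eps^{1/2}RD)$ on the mode $k=0$. This is acceptable, and we omit them.

Put $\Xi_0=\widetilde A:\na\psi+\widetilde B\cdot\na\vartheta$, so that $L\Xi_0=v\cdot\na\Psi$. Let $\CC$ be the truncation of the cosine series in $z$ to $|\zeta|\le1/\eps$, and put $\Xi=\CC\Xi_0$. The operator $\CC$ is bounded on $H^1$, and $\|(1-\CC)\phi\|_{L^2}\le\eps\|\phi\|_{H^1}$. For $\phi\in H^1_0$ we also have $\|\CC\na\phi\|_{L^2}\lesssim\eps^{-1}\|\phi\|_{L^2}$. Therefore, with any polynomial weight in $v$,
\[
\|\Xi\|_{L^2_tH^1}+\sup_t\|\Xi\|_2+\eps^{-1}\|\Xi-\Xi_0\|_{L^2_{t,z}}+\eps^{-1/2}\|\Xi-\Xi_0\|_{L^2_tL^\infty_z}+\eps\|\pa_t\Xi\|_{L^2_{t,z}}\lesssim1 .
\]
Testing \eqref{eqg} with $\eps^{-1}\Xi$ gives
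\begin{align*}
\eps^{-1}(g,L\Xi)={}&(h,\Xi)+(g,v\cdot\na\Xi)-\lag g,v_3\Xi\rag\big|_{z=-1}^{z=1}\\
&-\eps\frac d{dt}(g,\Xi)+\eps(g,\pa_t\Xi)+\eps^2(g,\Phi\cdot\na_v\Xi)+\eps^{-1}(\CA G,\Xi).
\end{align*}
Since $\FP\Xi=0$, the term with $\pa_t\Xi$ involves only $(\FI-\FP)g$. So the second line is $O(\eps\CI_k)$ after integration in time. Since $\lag\sm,v_3\Xi\rag=0$, the wall term involves only $(\FI-P_\ga)g$, and it is $O(\eps^{1/2}\CI_k)$.

Replacing $\Xi$ by $\Xi_0$ costs $O(\eps\CI_k)$ on the left side and in $(h,\Xi)$. In $(g,v\cdot\na\Xi)$ it costs $O(\eps^{1/2}\CI_k)$. To see this, split $g=g^\flat+(g-g^\flat)$, integrate by parts in the term with $g^\flat$, and use \eqref{lin2}. Thus
\begin{equation}\label{c2}
\frac1\eps\int(g,v\cdot\na\Psi)\,dt=\int\big\{(h,\Xi_0)+(g,v\cdot\na\Xi_0)\big\}dt+O(\eps^{1/2}\CI_k).
\end{equation}
By \eqref{iso}, $(\Pi d,v\cdot\na\Xi_0)=-(\Pi d,\CS\Psi)$. By \eqref{lin3}, replacing $g$ by $\Pi d$ in this term costs $O(\eps^{1/4}\CI_k)$.

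Finally $h=\Ga^s(\tilde g,g)$, where $\tilde g$ is $f_a$ plus the average of the second components of $f$ and $f'$. By \eqref{lin1} and \eqref{lin3},
\[
\sum_l\sup_t\|\tilde g_l\|_2\lesssim N,\qquad \sum_l\|\tilde g_l-a_l\|_{L^2_{t,z,v}}\lesssim\eps^{1/4}N .
\]
Use the last bound in \eqref{bil} and $\|\Xi_0\|_{L^2_tL^\infty_z}\lesssim1$. They show that we may replace $h$ by $\Ga^s(a,\Pi d)$, with errors whose sum over $k$ is $O(\eps^{1/4}ND)$. By \eqref{gam} and a computation of Gaussian moments,
\[
(\Ga^s(a,\Pi d),\Xi_0)=(\mu^{-1/2}a\,\Pi d,\;v\cdot\na\Psi)=(\CB(a,\Pi d),\Psi).
\]

We combine this with \eqref{c1} and \eqref{c2}. The function $\CE$ defined by \eqref{n3} then satisfies
\[
\Big|(\CE_k(t_1),\Psi(t_1))+\int(\CE_k,-\pa_t\Psi+\CS\Psi)\,dt\Big|\le D_k,\qquad \sum_kD_k\lesssim\eps^{1/4}ND,
\]
with $D_k$ independent of $t_1$ and $\Psi$. For the backward equation $-\pa_t\Psi+\CS\Psi=\Theta$, the spectral theorem and \eqref{stokes} bound the left side of \eqref{W} by $C\|\CS^{1/2}\Psi(t_1)\|_2+C\|\Theta\|_{L^2_tL^2}$. By duality, $\sup_t\|\CS^{-1/2}\CE_k\|_2+\|\CE_k\|_{L^2_tL^2}\lesssim D_k$. Summing over $k$ gives \eqref{n3}.
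\end{proof}

We now fix $c_*$, so small that the operators $\CD_a$ used below have norm at most $\frac12$ on $Z$. This is possible by \eqref{duhf}.

\section{Steady problem}\label{sec-st}

Take $N=R$, $\tau=c_*R^{-4}$ and $t_n=n\tau$. With $f,f',d,\fr$ as in Proposition \ref{pr-non}, put
\[
z_n=\Pi d(t_n),\qquad x_n=\|d(t_n)\|_\eps+\fr .
\]
Suppose that $\eps^{1/4}R\le\de\le c$ and that
\begin{equation}\label{ball}
\|f(t_n)\|_\eps\le\de,\qquad\|f'(t_n)\|_\eps\le\de .
\end{equation}
Then $\|a-Y\|_\BH\lesssim\de$ on $[t_n,t_{n+1}]$, by \eqref{n1}. Compare \eqref{n3} with the identity $e^{-t\CL}z_n=e^{-t\CS}z_n+\CD_Ye^{-t\CL}z_n$. By \eqref{duhf} we get $\|\Pi d(t_n+t)-e^{-t\CL}z_n\|_Z\lesssim\de x_n$. With \eqref{n2} and \eqref{semi} this gives the recursion
\begin{equation}\label{rec}
\|z_{n+1}-e^{-\tau\CL}z_n\|_{\BV'}\le C\de x_n,\qquad x_{n+1}\le CR^2\big(\|z_n\|_{\BV'}+\de x_n\big)+C\fr .
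\end{equation}

\begin{lemma}\label{lem-rec}
Assume \eqref{H} with $\si>0$, either on $\CH$, or on the mode $k=0$ if $f$ and $f'$ are independent of $\bar x$. Let $0\le\la<\si$, with $\la=0$ if $\fr\ne0$. Let $\eps^{1/4}R\le\de\le c(\si-\la)R^{-8}\Lambda^{-1}$. If \eqref{ball} holds for all $n<n_0$, then
\[
\bar x:=\max_{n\le n_0}e^{\la t_n}x_n\le C\big(R^4\Lambda\|d(0)\|_\eps+\fr\big).
\]
\end{lemma}

\begin{proof}
On the mode $k=0$ we have $u_3=0$, so $\CL=\CS$ there. In particular $\si\lesssim1$. Iterating the first inequality of \eqref{rec} and using \eqref{semi}, we get
\[
\|z_n\|_{\BV'}\lesssim R^2\Lambda\Big(e^{-\si t_n}\|d(0)\|_\eps+\de\sum_{j<n}e^{-\si(t_n-t_{j+1})}x_j\Big).
\]
Moreover $\sum_{j\ge0}e^{-(\si-\la)j\tau}\lesssim R^4/(\si-\la)$. So the second inequality of \eqref{rec} gives
\[
\bar x\lesssim R^4\Lambda\|d(0)\|_\eps+\frac{R^8\Lambda\de}{\si-\la}\,\bar x+\fr .
\]
The middle term is absorbed by the left side.
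\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Data independent of $\bar x$ give solutions independent of $\bar x$, by uniqueness. For these, \eqref{H} holds with $\Lambda=1$ and a fixed $\si>0$, whatever $U$ is. So we may take $\de=cR^{-8}$, and $\eps^{1/4}R\le\de$ is the hypothesis on $\eps$.

Start from $F_0=\mu(v-\eps U)\ge0$. By \eqref{res}, $\|f(0)\|_\eps\lesssim\eps R^2$. Apply Lemma \ref{lem-rec} with $f'=0$, by induction on $n_0$. The solution is global, and
\[
\sup_t\|f(t)\|_\eps\lesssim\eps R^6+\eps^{1/2}R^2\lesssim\eps^{1/2}R^2\le\de^2 .
\]
Next apply the lemma to $f$ and $f'=f(\cdot+s)$, with $\la=\si/2$. It shows that $\|f(t+s)-f(t)\|_\eps\to0$ as $t\to\infty$, uniformly in $s\ge0$. Hence $f(t)$ converges to some $f_s$ with $\|f_s\|_\eps\lesssim\eps^{1/2}R^2$.

The flow is continuous by \eqref{n1}, so $F_s=F_a+\eps f_s$ is steady. It is non-negative and has mass $|\Om|$, because these properties pass to the limit. The estimate in the theorem follows from \eqref{res}. For uniqueness, apply Lemma \ref{lem-rec} with $\la=\si/2$ to two steady solutions.
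\end{proof}

\section{Unsteady problem}\label{sec-us}

In this section $f'=f_s$, so that $d=(F-F_s)/\eps$ and $\fr=0$.

\begin{proof}[Proof of Theorem \ref{th2}]
\emph{Step 1. Stability.} In case (i) we have $\|f_s\|_\eps\lesssim\de^2$. As long as \eqref{ball} holds, Lemma \ref{lem-rec} gives $x_n\le CR^4\Lambda e^{-\la t_n}x_0\le\de/2$. By induction \eqref{ball} holds for all $n$. Intermediate times are covered by \eqref{n1}.

\medskip
\noindent\emph{Step 2. An invariant cone.} We use the classical cone argument for instability; see \cite{Hen}. Constants may now depend on $\al$ and $\Phi$. Let $\la'>\si_*$ be so close to $\si_*$ that no eigenvalue of $\CL$ has real part in $(\si_*,\la']$. Take $\la'<\la$ in case (ii), and $\la'<0$ in case (iii).

Let $E_1$ be the sum of the generalized eigenspaces of the eigenvalues with real part $\si_*$. It is finite dimensional and involves finitely many modes. Its spectral projection is given by pairing with elements of $D(\CL^*)=D(\CS)$, so it is bounded on $\BV'$. Let $E_2$ be its kernel in $\BV'$. The proof of \eqref{semi} applies on $E_2$, with some exponent $\si>\la'$. Hence there are equivalent norms on $E_1$ and $E_2$, and numbers $a_2<e^{-\la'\tau}<a_1$, such that
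\[
|e^{-\tau\CL}z|\ge a_1|z|\ \text{ on }E_1,\qquad |e^{-\tau\CL}z|\le a_2|z|\ \text{ on }E_2 .
\]
Let $p_n$ and $q_n$ be the norms of the two components of $z_n$. If $x_n\le\de/2$, then \eqref{rec} gives
\[
p_{n+1}\ge a_1p_n-C\de x_n,\qquad q_{n+1}\le a_2q_n+C\de x_n,\qquad x_{n+1}\le C(p_n+q_n+\de x_n).
\]
Choose $K_0$ large, then $\de$ small, then $\eps\le(\de/R)^4$. The conditions
\begin{equation}\label{cone}
q_n\le p_n,\qquad x_n\le K_0p_n
\end{equation}
then pass from $n$ to $n+1$, and $p_{n+1}\ge e^{-\la'\tau}p_n$, as long as $x_n\le\de/2$.

\medskip
\noindent\emph{Step 3. The data.} Take a real $y_*\in E_1\setminus\{0\}$; it is bounded. Take $\varphi(x,v)$ supported in $|v|\le1$, linear in $y_*$, with the same five hydrodynamic moments as $\sm\,y_*$. For small $\eps$ and $0<s<1$, the datum
\[
F_0=(1-s)F_s+s\{\mu(v-\eps U)+\eps\varphi\}
\]
is admissible. By Theorem \ref{th1}, $x_0\lesssim s$ and $z_0=s(y_*+O(\eps^{1/2}))$. So \eqref{cone} holds for $n=0$, with $K_0$ independent of $s$ and $\eps$.

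In case (ii), part (i) keeps $x_n\le\de/2$ for all $n$ when $s$ is small. Thus $x_n\gtrsim p_n\ge e^{-\la't_n}p_0$ for all $n$. In case (iii), $p_n$ grows geometrically, so there is a first $n$ with $x_n>\de/2$. At that time \eqref{cone} holds, and $\|z_n\|_{L^2}\gtrsim p_n\ge\de/(2K_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $T<\infty$ first. Choose $N$ to be a large multiple of $N_0+R+\sup_t\|y\|_\BH$, such that $T$ is an integer multiple of $\tau=c_*N^{-4}$. Put $t_n=n\tau$ and $e=\Pi d-y$.

Suppose $D_n:=\|d(t_n)\|_\eps\le N/2$. On $[t_n,t_{n+1}]$, subtract the Duhamel formula for $y$ from \eqref{n3}. Since $\CB$ is symmetric,
\begin{equation}\label{err}
e=e^{-(t-t_n)\CS}e(t_n)+\CD_{Y+\frac12(\Pi d+y)}\,e+\CD_{\Pi f_s}\Pi d+\CE .
\end{equation}
The last two terms are $O(\eps^{1/4}ND_n)$ in $Z$. By \eqref{duhf}, $\|e\|_Z\lesssim\|e(t_n)\|_{\BV'}+\eps^{1/4}N^2$. Hence $\|e\|_Z\le C^{n+1}(\de_0+\eps^{1/4}N^2)$ on this interval. Now \eqref{n2} gives
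\begin{equation}\label{cont}
D_{n+1}\le C\sup_{[t_n,t_{n+1}]}\|y\|_\BH+C^{n+1}\tau^{-1/2}(\de_0+\eps^{1/4}N^2).
\end{equation}
If $\de_1$ and $\eps_1$ are small, this is at most $N/2$ whenever $t_{n+1}\le T$. So the solution reaches time $T$. The bound on $e$ and \eqref{n1} give \eqref{rate}.

Now let $T=\infty$. Choose $T_1$ so large that $y$ is very small on $[T_1-1,\infty)$, and use the first part on $[0,T_1]$. By \eqref{cont}, $\|d(T_1)\|_\eps$ is as small as we wish once $T_1$ is large and then $\de_1,\eps_1$ are small. Theorem \ref{th2}(i) gives global existence and the exponential decay.

After time $T_1$ we return to $N=R$ and $t_n=T_1+n\tau$. There $\|\Pi d\|_\BH+\|y\|_\BH\le\de'$, with $\de'$ as small as we wish. So \eqref{err} gives
\[
\|e(t_n+t)-e^{-t\CL}e(t_n)\|_Z\le C\de'\|e(t_n)\|_{\BV'}+C_1\eps^{1/4}e^{-\la t_n}.
\]
Summing as in Lemma \ref{lem-rec}, we get $\|e\|_Z\le C_1(\de_0+\eps^{1/4})e^{-\la t_n}$ on $[t_n,t_{n+1}]$. With \eqref{n1}, this proves \eqref{rate} on $(0,\infty)$.
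\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
By Lemma \ref{lem-cou}, \eqref{H} holds for $\Phi=0$ with $\Lambda=CR^3$ and a fixed $\si>0$. Part (i) is Theorem \ref{th2}(i) with $\la_0=\si/2$. Part (ii) is the second assertion of Lemma \ref{lem-cou}. Part (iii) is Lemma \ref{lem-uns}.
\end{proof}

\appendix
\section{Estimates}\label{app}

\subsection{Fluid equations with shear force}\label{app-fl}
The operator $\CS$ is self-adjoint and positive on $\CH$. By the $H^2$ regularity of the Stokes and Dirichlet problems in $\Om$,
\begin{equation}\label{stokes}
\|\Psi\|_{H^1}\lesssim\|\CS^{1/2}\Psi\|_2,\qquad\|\Psi\|_{H^2}\lesssim\|\CS\Psi\|_2
\end{equation}
on every mode, uniformly in $k$.

\begin{lemma}
For $\tau\le1$,
\begin{equation}\label{duhf}
\|e^{-t\CS}y_0\|_Z\lesssim\|y_0\|_{\BV'},\qquad \|\CD_ay\|_Z\lesssim\tau^{1/4}\sup_t\|a\|_\BH\,\|y\|_{L^2_t\BH}.
\end{equation}
If $\tau=c_*R^{-4}$, then the first bound below holds, and so does the second under \eqref{H} with $\si>0$:
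\begin{equation}\label{semi}
\|e^{-t\CL}y_0\|_Z\lesssim\|y_0\|_{\BV'},\qquad \|e^{-t\CL}y_0\|_{\BV'}\lesssim R^2\Lambda e^{-\si t}\|y_0\|_{\BV'}\quad(t\ge0).
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{duhf} is the spectral theorem. On each mode, \eqref{stokes} and $\|\phi\|_{L^\infty_z}^2\lesssim\|\phi\|_{L^2}\|\phi\|_{H^1}$ give
\[
\|\na e^{-t\CS}\Psi\|_{L^\infty_z}\lesssim\min\big\{t^{-3/4}\|\Psi\|_2,\ t^{-1/4}\|\CS^{1/2}\Psi\|_2\big\}.
\]
By duality, the norms of $e^{-t\CS}\CB(a,y)$ in $\BH$ and in $\BV'$ are at most $C\|a\|_\BH\|y\|_\BH$ times $t^{-3/4}$ and $t^{-1/4}$, respectively. Young's inequality in time gives the second bound in \eqref{duhf}.

Since $\|Y\|_\BH\lesssim R$, the first bound in \eqref{semi} follows. In particular $\|e^{-s\CL}y_0\|_\BH\lesssim\tau^{-1/2}\|y_0\|_{\BV'}$ for some $s\le\tau$. From that time on we apply \eqref{H} mode by mode.
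\end{proof}

We use the following two published results for $\Phi=0$, $U=\al ze_1$.

\smallskip
\noindent\textbf{Romanov \cite{Rom}.} \emph{For all $k>0$, $\mathrm{Re}_0>0$ and $\re\beta\ge0$, the problem}
\[
(\pa_z^2-k^2)^2\phi=\mathrm{Re}_0\,(\beta+ikz)(\pa_z^2-k^2)\phi,\qquad\phi(\pm1)=\phi'(\pm1)=0,
\]
\emph{has only the zero solution.}

\smallskip
\noindent\textbf{Chen, Wei and Zhang \cite[Theorem 1.1]{CWZ}}, rescaled to viscosity $\eta$ and shear $\al$. \emph{There are $\al_0,c_1,C>0$ such that the following holds for $\al\ge\al_0$. If $u_0\in H^2\cap H^1_0$ is divergence free and $\|u_0\|_{H^2}\le c_1$, then the velocity equation in \eqref{NSF} has a global solution, and}
\begin{equation}\label{cwz}
\|u(t)\|_{H^1}\le C\al e^{-\eta t}\|u_0\|_{H^2}.
\end{equation}

\begin{lemma}\label{lem-cou}
Let $\Phi=0$. Then \eqref{H} holds for every $\al\ge0$ with $\Lambda=CR^3$ and a $\si>0$ independent of $\al$. Moreover, for data as in Theorem \ref{th4}(ii), the solution of \eqref{NSF} is global and tends to zero in $\BH$.
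\end{lemma}

\begin{proof}
The linearized temperature equation is decoupled and its drift is skew-adjoint, so it decays at a fixed rate.

Suppose that a velocity mode $e^{\beta t+ik\cdot\bar x}u(z)$ with $\re\beta\ge0$ solves the linearized equation. If $k=0$, then $u_3=0$. Otherwise
\[
\eta(\pa_z^2-|k|^2)^2u_3=(\beta+i\al k_1z)(\pa_z^2-|k|^2)u_3,\qquad u_3(\pm1)=u_3'(\pm1)=0.
\]
Then $u_3=0$, by Romanov's theorem if $\al k_1\ne0$, and by integration by parts if $\al k_1=0$. The energy identity now has no production term, so $u=0$. Thus $\si_*>0$ for every $\al$. The bound \eqref{H} persists under small changes of $\al$, with slightly worse constants. By compactness it holds uniformly for $\al\le\al_0$.

For $\al\ge\al_0$, let the amplitude of $u_0$ tend to zero in \eqref{cwz}. This gives $\|e^{-t\CL}u_0\|_{L^2}\lesssim\al e^{-\eta t}\|u_0\|_{H^2}$. Since $\|\CB(Y,y)\|_{L^2}\lesssim R\|\CS^{1/2}y\|_{L^2}$, we have $\|e^{-t\CL}\|+t\|\CS e^{-t\CL}\|\lesssim1$ for $t\le R^{-2}$. Composing the two bounds at time $R^{-2}$ proves the first assertion.

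For the second, note that $\|u\|_\BH\lesssim\|u\|_{H^2}$. If $\al\ge\al_0$, then \eqref{cwz} and parabolic smoothing show that $u$ is continuous in $H^2$ and tends to zero there. If $\al\le\al_0$, decay in $\BH$ for small $u_0$ follows from \eqref{H} and \eqref{duhf}, by the principle of linearized stability. The equation for $\ta$ is linear, so $\ta$ is global by \eqref{duhf}. For large times this equation is a small perturbation of an exponentially stable one, so $\ta\to0$ in $\BH$.
\end{proof}

The next example is based on the viscous vortex sheet of Drazin \cite{Dra}.

\begin{lemma}\label{lem-uns}
For every $\al\ge0$ there is a smooth $\Phi$ with $\si_*<0$.
\end{lemma}

\begin{proof}
Take first $U=\eta ka\,\mathrm{sgn}(z)e_1$, with $a=8\sqrt3$ and a large integer $k$. We look for a mode with growth rate $\eta k^2\beta$ and stream function $e^{ikx_1}\phi(kz)$. On the two halves of $(-k,k)$, the function $\phi$ is a combination of $e^{\pm z}$ and $e^{\pm m_+z}$ (right half), or of $e^{\pm z}$ and $e^{\pm m_-z}$ (left half). Here $m_\pm^2=1+\beta\pm ia$ and $\re m_\pm>0$. At the origin $\phi$ and $\phi'$ are continuous, and the jumps of the next two derivatives are
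\[
[\phi'']=-2ia\phi(0),\qquad[\phi''']=2ia\phi'(0).
\]
Put $s=m_++m_-$ and $b=m_+-m_-$, so that $sb=2ia$. For decaying solutions on the whole line, the jump conditions become
\[
(s+2)\phi'(0)=b(s-1)\phi(0),\qquad b\phi'(0)+\big(s+\tfrac12s^2+\tfrac12b^2\big)\phi(0)=0 .
\]
The determinant is $\frac12s\{3b^2+(s+2)^2\}$. It is analytic for $\re\beta>0$ and not identically zero. It vanishes at $\beta=8/3$, where $m_\pm=3\pm4i/\sqrt3$.

The no-slip conditions at $\pm k$ change the determinant by $O(e^{-k})$, uniformly for $\beta$ near $8/3$. By Hurwitz's theorem there is a zero with $\re\beta>0$ when $k$ is large.

Fix such a $k$. On this mode,
\[
|(\CB(Y-Y',y),\Psi)|\lesssim\|U-U'\|_{L^2}\|y\|_{H^1}\|\Psi\|_{H^1}
\]
for any two profiles $U$ and $U'$. So the resolvent of $\CL$ depends continuously on $U\in L^2$, and the unstable eigenvalue persists under small $L^2$ perturbations. Approximate $U$ by a smooth profile with boundary values $\pm\al e_1$, and let $\Phi$ be $-\eta$ times its second derivative.
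\end{proof}

\subsection{Other key estimates}\label{app-key}
We recall some standard facts; see \cite{Gla,Guo}. One has $\nu\sim\lag v\rag^\ga$ and $\lag Lg,g\rag\gtrsim|(\FI-\FP)g|_\nu^2$. Grad's bound on the kernel of $K$ gives
\begin{equation}\label{K}
|Kg|\lesssim|g|_2,\qquad \lag v\rag^{n+1}|Kg|\le C_n|\lag v\rag^ng|_\infty\quad(n\ge0).
\end{equation}
Differentiating $Q(\mathcal M,\mathcal M)=0$ twice along Maxwellians $\mathcal M$ gives
\begin{equation}\label{gam}
\Ga^s(f,g)=L(\mu^{-1/2}fg)\qquad\text{for }f,g\in\ker L .
\end{equation}

The smallness in the next lemma goes back to \cite{AEP}. We include a proof that covers $\ga=0$.

\begin{lemma}\label{lem-col}
For $\ell\ge\ell_0$ there is $M>0$ such that
\begin{equation}\label{small}
Q^+(w^{-1},\mu)+Q^+(\mu,w^{-1})+Q^-(w^{-1},\mu)\le\big(\tfrac14\nu+C\mathbf 1_{|v|\le M}\big)w^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{bil}
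\begin{gathered}
|w\nu^{-1}Q^\pm(f,g)|_\infty+|w\nu^{-1}\Ga(f,g)|_\infty\lesssim|wf|_\infty|wg|_\infty,\\
|\nu^{-1/2}\Ga(f,g)|_2\lesssim|f|_\nu|g|_\nu,\qquad |\nu^{-1}\Ga(f,g)|_2\lesssim|f|_2|g|_2 .
\end{gathered}
\end{equation}
Finally, $\widetilde A$, $\widetilde B$ and their first derivatives decay faster than any power of $|v|$.
\end{lemma}

\begin{proof}
Write $v'=v+a$ and $v_*'=v+b$. For $f,g\ge0$, Carleman's change of variables gives
\[
Q^+(f,g)\lesssim\iint|a+b|^{\ga-1}f(v+b)g(v+a)\,\de(a\cdot b)\,da\,db .
\]
The right side is symmetric in $f$ and $g$. It is at most $\int|v'-v|^{\ga-2}g(v')\int_Ef\,dv'$, where $E$ is the plane through $v$ orthogonal to $v'-v$. Points $v_*'$ of $E$ satisfy $|v_*'|^2\ge|v|^2-|v'|^2$. On any plane, the integral of $w^{-1}$ over the points with $|v_*'|\ge r$ is at most $2\pi(\ell-2)^{-1}\lag r\rag^{2-\ell}$.

Take $f=w^{-1}$ and $g=\mu$, and split at $|v'|=|v|^{1/2}$. As $|v|\to\infty$, the upper limit of $w\nu^{-1}$ times the left side of \eqref{small} is at most $C/(\ell-2)$, with $C$ independent of $\ell$. This proves \eqref{small}.

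For $f=g=w^{-1}$ we may assume by symmetry that $|v_*'|\ge|v'|$, so that $|v_*'|\ge|v|/\sqrt2$. This gives the bound on $Q^+$ in \eqref{bil}, and the bound on $Q^-$ is immediate. The weighted bound on $\Ga$ follows from $w(v)\le w(v')w(v_*')$. The two $L^2$ bounds follow by duality and the Cauchy--Schwarz inequality.

If $L\phi=\psi$, then iterating $\phi=\nu^{-1}(K\phi+\psi)$ with \eqref{K} gives
\[
|\lag v\rag^n\phi|_\infty\le C_n\big(|\lag v\rag^n\psi|_\infty+|\FP\phi|_2\big).
\]
This proves the decay of $\widetilde A$ and $\widetilde B$. In the variables $(v_*-v,\mathbf n)$ the collision kernel does not depend on $v$. So in the commutator of $L$ with a difference quotient, the quotient falls only on Gaussian factors. Applied to $\widetilde A$ or $\widetilde B$, this commutator is uniformly bounded with every polynomial weight. The same estimate therefore bounds the difference quotients.
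\end{proof}

Next we consider transport. The backward characteristic through $(z,v)$, in the time $s=(t-t')/\eps^2$, solves $Z'=-\eps V_3$ and $V'=-\eps^3\Phi(Z)$. Let $s_b$ be the time at which it reaches a wall, and put $s_*=\min(s_b,t/\eps^2)$.

Suppose that $\eps^2\CT H+\nu H=q$, and that $m(t)>0$ satisfies $-\eps^2m'\le\frac14\nu_0m$. For $\eps R\le c$ we have $\eps^3|\Phi||\na w|\le\frac14\nu_0w$. Hence $\phi=w|H|/m$ satisfies $\eps^2\frac d{dt}\phi+\frac12\nu\phi\le w|q|/m$ along characteristics, and
\begin{equation}\label{duh}
\phi\le e^{-\nu_0s_*/2}\phi\big|_{s=s_*}+\int_0^{s_*}e^{-\frac12\int_0^s\nu}\,\frac{w|q|}m\,ds .
\end{equation}
The last integral is at most $2\sup(w|q|/\nu m)$. The same holds on a single mode, where $ik\cdot\bar v$ only produces a phase, and for non-negative subsolutions.

\begin{lemma}\label{lem-uni}
The linear problem \eqref{eqg} has a unique solution with $wg$ bounded. If $c_0$ is small, solutions of \eqref{BE}--\eqref{BC} are determined by their data, and they are non-negative if their data are.
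\end{lemma}

\begin{proof}
Let $H\ge0$ satisfy $H(0)=0$ and, for constants $n$ and $j$,
\begin{equation}\label{sub}
\eps^2\CT H+\nu H\le\big(\tfrac13\nu+C\big)w^{-1}n,\qquad H|_{\ga_-}\le Cw^{-1}j .
\end{equation}
On $0\le t\le\eps^2s$, formula \eqref{duh} with $m=1$ gives
\[
\sup wH\le\big(\tfrac23+Cs\big)n+Cj,\qquad \sup\CJ H\le o(1)(n+j)\quad\text{as }s\to0 .
\]
The second bound follows by dominated convergence, since $s_b>0$ on $\ga_+$. For small $s$, the $2\times2$ matrix in these inequalities has spectral radius less than one. So the iteration for \eqref{eqg}, with $Kg$ and $P_\ga g$ taken from the previous step, converges on successive intervals of length $\eps^2s$. Likewise, a bounded $wH$ vanishes if \eqref{sub} holds on each such interval with $n=\sup wH$ and $j=\sup\CJ H$.

For two solutions with the same data, $H=|F-F'|$ has this property, by \eqref{small} and \eqref{bil}. So does the negative part $H$ of a solution with non-negative data, because
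\[
\eps^2\CT H+\nu H\le Cc_0\nu H+Q^+(H,|F|)+Q^+(|F|,H),\qquad |F|\le\mu+c_0w^{-1}. \qedhere
\]
\end{proof}

\end{document}
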